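\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^{d-1}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\me}[1]{\mathrm{e}^{#1}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator*{\slim}{s-lim}

\begin{document}

\title[Wave operators for Hardy operators]{On the $L^p$-continuity of wave operators\\
for generalized Hardy operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine for which $1<p<\infty$ the wave operators of
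$(-\Delta)^{\alpha/2}+a|x|^{-\alpha}$ are bounded on $L^p(\R^d)$. For
$1\le\alpha<2$ and all admissible couplings, the critical one included, this
happens exactly when the formal ground state is locally in $L^p$. For
$\alpha<1$ and $a\ne0$, no dilation and rotation invariant intertwining
unitary is bounded unless $p=2$. Dispersive and Strichartz estimates follow,
in particular for the relativistic Coulomb operator. The proof rests on a
reversed Hardy inequality for the logarithm of the operator. Orders
$\alpha\ge2$ are treated as well.
\end{abstract}

\maketitle

\section{Introduction \& results}

\subsection*{Introduction}
The wave operators
\[
  W_\pm=\slim_{t\to\pm\infty}\me{itH}\me{-itH_0}
\]
carry the functional calculus of a free Hamiltonian $H_0$ into that of the
absolutely continuous part of a perturbed Hamiltonian $H$. If they are bounded
on Lebesgue spaces, then $H$ inherits the $L^p\to L^q$ estimates for all
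functions of $H_0$ at once. Yajima \cite{Yajima} proved such bounds for
$-\Delta+V$. Later work includes the structure formulas of Beceanu and Schlag
\cite{BS} and the results of Erdo\u{g}an, Goldberg, and Green \cite{EG,EGG} for
operators of order larger than two. These theorems need the potential to decay
faster than at the rate dictated by scaling.

We study the scaling critical case. Let $d\ge2$, $0<\alpha<d$, and
\[
  H_0:=(-\Delta)^{\alpha/2},\qquad H:=H_0+a|x|^{-\alpha},\qquad
  a\ge a_*:=-\frac{2^\alpha\,\Gamma((d+\alpha)/4)^2}{\Gamma((d-\alpha)/4)^2}.
\]
By Herbst's inequality \cite{Herbst}, $H$ is non-negative on
$C_c^\infty(\R^d\setminus\{0\})$, and we take its Friedrichs extension. It is
known as the \emph{generalized Hardy operator}. For $\alpha=1$ and $d=3$ it
describes an ultrarelativistic particle in a Coulomb field.

For $\alpha=2$ the generalized eigenfunctions of $H$ are given by Bessel
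functions. Bruneau, Derezi\'nski, and Georgescu \cite{BDG} expressed the wave
operators in each angular momentum channel as explicit functions of the
generator of dilations. Miao, Su, and Zheng \cite{MSZ} proved that the
stationary wave operators are bounded on Lebesgue and Sobolev spaces; see
\cite{FSWZZ} for electromagnetic potentials in the plane.

For $\alpha\ne2$ the available results concern particular functions of $H$.
When $\alpha<2$, the powers of $H$ and $H_0$ were compared in $L^2$ by Frank,
Merz, and Siedentop \cite{FMS}, and in $L^p$ by Merz \cite{Merz} and by Bui and
D'Ancona \cite{BD}, following the case $\alpha=2$ in \cite{KMVZZ}. Spectral
multiplier theorems are proved in \cite{Merz,Merz26}. Mizutani and Yao
\cite{MY} derived Strichartz estimates from Kato smoothing when $\alpha>1$ and
$a>a_*$. To our knowledge, the $L^p$-continuity of the wave operators has been
open for all $\alpha\ne2$ and $a\neq0$. The same is true of $L^{q'}\to L^q$
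decay estimates for $\me{-itH}$, and of global Strichartz estimates in the
long-range case $\alpha=1$. The purpose of this paper is to settle these
questions for $1<p,q<\infty$.

\medskip
We use the following notation.\\
(1) $X\lesssim Y$ means $X\le CY$ with $C$ depending only on $d$, $\alpha$, $a$
and the exponents involved. $X\sim Y$ means that also $Y\lesssim X$.\\
(2) $X\wedge Y$ and $X\vee Y$ denote minimum and maximum, and $X_+=X\vee0$. We
put $d/0=\infty$.\\
(3) $\|\cdot\|_p$ is the norm of $L^p(\R^d)$, and $1/p+1/p'=1$.\\
(4) An operator on $L^2$ is called bounded on another function space if the
corresponding inequality holds on the intersection of the two spaces.

\subsection*{Main results and strategy of the proof}
Let $0<\alpha<2$. As in \cite{FMS,Merz}, let $\delta$ be the unique number in
$(-\alpha,(d-\alpha)/2]$ with
\[
  a=-2^\alpha\,\frac{\Gamma(\frac{\delta+\alpha}2)\,\Gamma(\frac{d-\delta}2)}
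  {\Gamma(\frac{d-\delta-\alpha}2)\,\Gamma(\frac\delta2)}.
\]
Then $|x|^{-\delta}$ is the formal ground state of $H$. One has $\delta>0$
exactly when $a<0$, and $\delta=(d-\alpha)/2$ exactly when $a=a_*$. For
$\alpha=1$ the free evolution needs Dollard's logarithmic correction
\cite{Dollard}, so we put
\[
  b:=a\quad\text{if }\alpha=1,\qquad b:=0\quad\text{if }\alpha>1.
\]

\begin{theorem}[$L^p$-continuity of the wave operators]\label{thm:main}
Let $d\ge2$, $1\le\alpha<2$, and $a\ge a_*$. Then the limits
\begin{equation}\label{eq:wave}
  W_\pm:=\slim_{t\to\pm\infty}\me{itH}\me{-itH_0}(|t|H_0)^{\mp ib}
\end{equation}
exist, are unitary, and satisfy $H=W_\pm H_0W_\pm^*$. For $1<p<\infty$,
\[
  W_\pm\ \text{is bounded on }L^p(\R^d)\quad\text{if and only if}\quad
  p<d/\delta_+ .
\]
\end{theorem}

By duality, $W_\pm^*$ is bounded on $L^p$ if and only if $p'<d/\delta_+$. The
restriction $\alpha\ge1$ cannot be removed, whichever scale invariant
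modification of the free evolution is used.

\begin{theorem}[Failure below order one]\label{thm:fail}
Let $d\ge2$, $0<\alpha<1$, and $0\ne a\ge a_*$. There are unitary operators $W$
which commute with dilations and rotations and satisfy $H=WH_0W^*$. None of
them is bounded on $L^p(\R^d)$ for any $p\in(1,\infty)\setminus\{2\}$.
\end{theorem}

The analogue of Theorem \ref{thm:main} for $2\le\alpha<d$ is
Theorem \ref{thm:higher}. We make no claim for $p\in\{1,\infty\}$. The main
application is the following.

\begin{corollary}[Dispersive and Strichartz estimates]\label{cor}
Let $d\ge2$, $1\le\alpha<2$, and $a\ge a_*$. Put $n=d$ if $\alpha>1$ and
$n=d-1$ if $\alpha=1$.
\begin{enumerate}
\item If $1<p,q<\infty$ and $p'\vee q<d/\delta_+$, then
$\|F(H)\|_{p\to q}\lesssim\|F(H_0)\|_{p\to q}$ for all bounded Borel
functions $F$.
\item If $2\le q<d/\delta_+$ and $\vartheta=1-2/q$, then
\[
  \|\me{-itH}f\|_q\lesssim|t|^{-n\vartheta/2}\,
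  \|H^{(d/\alpha-n/2)\vartheta}f\|_{q'} .
\]
\item If $2\le r\le\infty$, $2\le q<\infty$, $2/r+n/q\le n/2$, and
$\beta=d/2-d/q-\alpha/r$, then
\[
  \|\me{-itH}f\|_{L^r(\R;L^q(\R^d))}\lesssim\|H^{\beta/\alpha}f\|_2
\]
holds if and only if $q<d/\delta_+$.
\end{enumerate}
Here $f$ ranges over the $L^2$ domain of the power of $H$ on the right side.
\end{corollary}

We now describe the proof. Its starting point is the idea behind the
\emph{reversed Hardy inequalities} of \cite{FMS,Merz}. There the discrepancy
between the powers of $H$ and $H_0$ is written in terms of the difference of
the heat kernels. This difference has a cancellation near the diagonal, and a
Schur test then bounds the discrepancy by a Hardy weight. We apply this idea at
the limiting exponent zero, where the weight disappears and the powers become
logarithms:
\[
  V:=\log H-\log H_0=\int_0^\infty\big(\me{-tH_0}-\me{-tH}\big)\frac{\dd t}{t}.
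\]

The Schur test shows that $V$ is bounded. Moreover, $V$ commutes with dilations
and rotations, so in each channel it is a function $v(A)$ of the generator $A$
of dilations. Since $\log H_0$ and $A$ form a canonical pair, the perturbation
$v(A)$ is removed by a gauge transformation,
\[
  H=UH_0U^*,\qquad U=\me{-i\theta(A)},\qquad\theta'=v/\alpha .
\]
No eigenfunctions are needed. As the exponential of a bounded operator is
bounded, it suffices to study the phase $\theta$, which depends \emph{linearly}
on the difference of the heat kernels. The same Schur test determines the range
of $p$. The size of $\theta$ at high frequency is found by comparing the
quadratic forms of $H$ and $H_0$. It is bounded if $\alpha>1$, grows
logarithmically if $\alpha=1$, and grows like a power if $\alpha<1$. This is
the origin of the threshold.

We borrow the bound on the difference of the heat kernels from \cite{FMS}, its
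use in $L^p$ from \cite{Merz}, and the Mellin transform of Hardy's form from
\cite{Herbst,Yafaev}. That the wave operators should be functions of $A$ is
suggested by \cite{BDG}. Difference equations for Mellin symbols, such as
\eqref{eq:difference} below, are familiar from the theory of self-similar
processes; see, e.g., \cite{PS}.

\subsection*{Organization}
In Section \ref{sec:log} we prove the reversed Hardy inequality for the
logarithm. In Section \ref{sec:gauge} we construct $U$ and compute its phase.
Section \ref{sec:mult} contains the multiplier estimates, and
Section \ref{sec:proofs} the proofs of the results stated above. Until then we
assume $0<\alpha<2$. Higher orders are the subject of Section \ref{sec:higher}.

\section{A reversed Hardy inequality for the logarithm}\label{sec:log}

We identify $L^2(\R^d)$ with $L^2(\cC)$, where $\cC=\R\times\Sph$, through
\[
  (Jf)(s,\omega)=\me{ds/2}f(\me{s}\omega).
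\]
The dilations $(\me{isA}f)(x)=\me{ds/2}f(\me{s}x)$ become translations, so that
$A=-i\partial_s$. Let $\Pi_\ell$ be the projection onto spherical harmonics of
degree $\ell\ge0$. Its range is the $\ell$-th \emph{channel}. A \emph{symbol}
is a family $m=(m_\ell)_{\ell\ge0}$ of functions on $\R$, and we write
$m(A)=\sum_\ell m_\ell(A)\Pi_\ell$. For $\sigma\in\R$ let $L^p_\sigma$ be the
space with norm
\[
  \|f\|_{p,\sigma}:=\big\||x|^{\sigma-d/p}f\big\|_p
  =\big\|\me{(\sigma-d/2)s}Jf\big\|_{L^p(\cC)} .
\]
Thus $L^p(\R^d)=L^p_{d/p}$.

Let $K_t(x,y):=\me{-tH_0}(x,y)-\me{-tH}(x,y)$. The following estimate is
\cite[Lemma 3.1]{FMS}; see also \cite[Lemma 5.1]{Merz}. It relies on the heat
kernel bounds of \cite{BGJP,CKSV,JW}.

\begin{lemma}[Difference of heat kernels]\label{lem:K}
Let $a\ge a_*$, $R=|x|\vee|y|$, and $r=|x|\wedge|y|>0$. For $t\ge R^\alpha$,
\[
  |K_t(x,y)|\lesssim t^{-d/\alpha}\Big(\frac{t^{2/\alpha}}{Rr}\Big)^{\delta_+},
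\]
and for $t<R^\alpha$,
\[
  |K_t(x,y)|\lesssim\frac{t}{R^{d+\alpha}}
  \Big(1\vee\frac{t^{1/\alpha}}{r}\Big)^{\delta_+}
  +\one_{\{R\le2r\}}\frac{t^{1-d/\alpha}}{r^\alpha}
  \Big(1\wedge\frac{t^{1+d/\alpha}}{|x-y|^{d+\alpha}}\Big).
\]
\end{lemma}

\begin{proposition}[Reversed Hardy inequality for the logarithm]\label{prop:log}
Let $a\ge a_*$. Then $H$ is injective and $\log H=\log H_0+V$, where $V$ is
bounded and self-adjoint. On $\cC$, the operator $V$ has a real kernel
$\cV(s-s',\omega\cdot\omega')$ which is even in its first argument, and
\begin{equation}\label{eq:schur}
  \int_\R\int_{\Sph}\me{\gamma|s|}\,|\cV(s,\omega\cdot\omega')|\dd\omega'\dd s
  <\infty\qquad\text{for all }\gamma<d/2-\delta_+ .
\end{equation}
In particular, $\|Vf\|_{p,\sigma}\lesssim\|f\|_{p,\sigma}$ for
$1\le p\le\infty$ and $\delta_+<\sigma<d-\delta_+$.
\end{proposition}

\begin{proof}
Since $2\delta_+<d$ and $\alpha<d$, Lemma \ref{lem:K} gives
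\begin{equation}\label{eq:major}
  \int_0^\infty|K_t(x,y)|\frac{\dd t}t\lesssim
  R^{-d}\Big(\frac Rr\Big)^{\delta_+}
  +\one_{\{R\le2r\}}\,r^{-\alpha}|x-y|^{\alpha-d}.
\end{equation}
The kernel $V(x,y):=\int_0^\infty K_t(x,y)\dd t/t$ is real, symmetric, rotation
invariant, and homogeneous of degree $-d$. Hence
\[
  (|x||y|)^{d/2}\,V(x,y)=\cV\Big(\log\frac{|x|}{|y|},\frac{x\cdot y}{|x||y|}\Big)
\]
with $\cV$ even in the first argument, and $\cV$ is the kernel of $JVJ^{-1}$.
Multiplied by $(|x||y|)^{d/2}$, the right side of \eqref{eq:major} is at most a
constant times
\[
  \me{-(d/2-\delta_+)|s|}
  +\one_{\{|s|\le\log2\}}\,(2\cosh s-2\,\omega\cdot\omega')^{(\alpha-d)/2}.
\]
The last term is integrable on the $d$-dimensional manifold $\cC$. This proves
\eqref{eq:schur}. By the Schur test, both $V$ and the operator with kernel
\eqref{eq:major} are bounded on the spaces $L^p_\sigma$ in the statement, and
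in particular on $L^2$.

Let $\Lambda_\epsilon(\lambda)=\int_\epsilon^{1/\epsilon}
(\me{-t}-\me{-t\lambda})\dd t/t$. As $\epsilon\downarrow0$, this tends to
$\log\lambda$, and $|\Lambda_\epsilon(\lambda)|$ increases. The difference
$\Lambda_\epsilon(H)-\Lambda_\epsilon(H_0)$ has the kernel
$\int_\epsilon^{1/\epsilon}K_t\dd t/t$, so it converges strongly to $V$ by
dominated convergence. Thus $\|\Lambda_\epsilon(H)f\|_2$ stays bounded if and
only if $\|\Lambda_\epsilon(H_0)f\|_2$ does. By the spectral theorem, the dense
domain of $\log H_0$ is therefore orthogonal to $\ker H$ and equals the domain
of $\log H$. On this domain $\log H-\log H_0=V$.
\end{proof}

By the Funk--Hecke formula, $V$ acts on the $\ell$-th channel as convolution in
$s$ with a real, even function $\cV_\ell$, and
$|\cV_\ell(s)|\le\int|\cV(s,\omega\cdot\omega')|\dd\omega'$. We define
\begin{equation}\label{eq:deftheta}
  v_\ell(\zeta):=\int_\R\me{-i\zeta s}\,\cV_\ell(s)\dd s,\qquad
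  \theta_\ell(\zeta):=\frac1\alpha\int_0^\zeta v_\ell(z)\dd z .
\end{equation}
These functions are holomorphic in the strip $|\Im\zeta|<d/2-\delta_+$ and real
on $\R$. The $v_\ell$ are even, and they are bounded on closed substrips,
uniformly in $\ell$. We have $V=v(A)$.

\section{An intertwining operator}\label{sec:gauge}

By homogeneity, $\me{-isA}H_0\me{isA}=\me{\alpha s}H_0$. Consequently,
\begin{equation}\label{eq:weyl}
  H_0^{i\tau}\,m(A)\,H_0^{-i\tau}=m(A+\alpha\tau),\qquad\tau\in\R,
\end{equation}
for every bounded symbol $m$.

\begin{proposition}\label{prop:gauge}
Let $a\ge a_*$. The unitary operator $U:=\me{-i\theta(A)}$ satisfies
$H=UH_0U^*$, and
\begin{equation}\label{eq:cocycle}
  H^{i\tau}H_0^{-i\tau}=\exp\Big(i\int_0^\tau v(A+\alpha\tau')\dd\tau'\Big),
  \qquad\tau\in\R.
\end{equation}
\end{proposition}

\begin{proof}
Let $Z(\tau)=H^{i\tau}H_0^{-i\tau}$. By Proposition \ref{prop:log} and
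\eqref{eq:weyl}, $Z$ is strongly differentiable and
\[
  Z'(\tau)=iH^{i\tau}VH_0^{-i\tau}=iZ(\tau)\,v(A+\alpha\tau).
\]
The operators $v(A+\alpha\tau)$ are uniformly bounded and commute with each
other. This gives \eqref{eq:cocycle}, that is,
$Z(\tau)=\me{-i\theta(A)}\me{i\theta(A+\alpha\tau)}$. Another application of
\eqref{eq:weyl} yields $H^{i\tau}=UH_0^{i\tau}U^*$.
\end{proof}

To compute $v$ we use the Mellin transform of Hardy's form. With
$\lambda_\ell:=\ell+d/2$, let $T_\ell(\zeta):=T(\lambda_\ell,\zeta)$, where
\[
  T(\lambda,\zeta):=2^{-\alpha}\prod_\pm
  \frac{\Gamma\big(\frac12(\lambda-\frac\alpha2\pm i\zeta)\big)}
       {\Gamma\big(\frac12(\lambda+\frac\alpha2\pm i\zeta)\big)} .
\]
Then, for all $0<\alpha<d$,
\begin{equation}\label{eq:mellin}
  \big\||x|^{-\alpha/2}H_0^{-1/2}f\big\|_2^2=\langle f,T(A)f\rangle ;
\end{equation}
see \cite{Yafaev}. This follows from the formula for the Fourier transform of a
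homogeneous function times a spherical harmonic \cite[Chapter IV]{SW}.
Put $\rho=|\lambda|+|\zeta|$. Stirling's formula gives
\begin{equation}\label{eq:stirling}
  T(\lambda,\zeta)=(\lambda+i\zeta)^{-\alpha/2}(\lambda-i\zeta)^{-\alpha/2}
  \big(1+O(\rho^{-1})\big),\qquad|\lambda\pm i\zeta|\sim\rho,
\end{equation}
uniformly for $|\arg\lambda|\le\pi/8$, $|\Im\zeta|\le\rho/10$, and large
$\rho$.

On $\R$, the function $1+aT_\ell$ is real analytic, tends to $1$ at infinity,
and is non-negative by Herbst's inequality. Hence
\[
  G_\ell(\eta):=\log\big(1+aT_\ell(\eta)\big)
\]
is locally integrable, even if $a=a_*$. Finally, let
\[
  k(\eta):=\frac{\pi}{2\alpha\cosh^2(\pi\eta/\alpha)},\qquad\text{so that}\qquad
  \int_\R k(\eta)\,\me{i\eta s}\dd\eta=\frac{\alpha s/2}{\sinh(\alpha s/2)} .
\]

\begin{proposition}\label{prop:formula}
For $a\ge a_*$ and all $\ell$, one has $v_\ell=k*G_\ell$ on $\R$.
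\end{proposition}

\begin{proof}
Assume first $a>a_*$, so that $\alpha/2<d/2-\delta_+$. Let $f$ and $h$ have
compact spectral support in $(0,\infty)$ with respect to $H_0$ and $H$,
respectively. Apply \eqref{eq:cocycle} to $f$ and take the inner product with
$h$. Both sides extend holomorphically to $\alpha|\Im\tau|<d/2-\delta_+$. At
$\tau=-i/2$ we get
\[
  \langle H^{1/2}h,H_0^{-1/2}f\rangle=\langle h,Q(A)f\rangle,\qquad
  Q_\ell(\xi):=\exp\Big(\int_0^{1/2}v_\ell(\xi-i\alpha y)\dd y\Big).
\]
The functions $h$ form a core of $H^{1/2}$, so $H^{1/2}H_0^{-1/2}f=Q(A)f$. By
\eqref{eq:mellin}, $\|Q(A)f\|_2^2=\langle f,(1+aT(A))f\rangle$. Hence
$|Q_\ell|^2=1+aT_\ell$, which means
\begin{equation}\label{eq:difference}
  G_\ell(\xi)=\int_{-1/2}^{1/2}v_\ell(\xi+i\alpha y)\dd y
  =-i\big(\theta_\ell(\xi+\tfrac{i\alpha}2)-\theta_\ell(\xi-\tfrac{i\alpha}2)\big).
\end{equation}
By \eqref{eq:deftheta}, $G_\ell$ is thus the Fourier transform of the
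integrable function $\cV_\ell(s)\sinh(\alpha s/2)/(\alpha s/2)$. Convolution
with $k$ cancels the hyperbolic factor, which proves the claim.

Now let $a\downarrow a_*$. The forms decrease to a closable form whose closure
defines the critical operator. Hence the semigroups converge strongly
\cite{Simon}. Their kernels increase by Trotter's formula. For $a<0$,
therefore, $|K_t|$ increases almost everywhere to its critical counterpart, and
$v_\ell$ converges pointwise by \eqref{eq:major} and dominated convergence.
Since $G_\ell$ converges monotonically, the identity persists at $a=a_*$.
\end{proof}

\section{Multipliers on the cylinder}\label{sec:mult}

Fix $1<p<\infty$. Let $\cM_p$ be the set of bounded symbols $m$ for which
$m(A)$ is bounded on $L^p(\cC)$. With the sum of the supremum norm and the
operator norm it is a commutative Banach algebra. In particular, it is closed
under exponentiation. We first show that the weights in $L^p_\sigma$ are
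entirely controlled by the reversed Hardy inequality.

\begin{lemma}\label{lem:shift}
Let $a\ge a_*$ and $|\gamma|<d/2-\delta_+$. Then
$\theta(\cdot+i\gamma)-\theta\in\cM_p$. If $Jf$ is a finite sum of products of
a function in $C_c^\infty(\R)$ and a spherical harmonic, then
\begin{equation}\label{eq:shift}
  \me{\gamma s}JU^{\pm1}f=\me{\mp i\theta(A+i\gamma)}\big(\me{\gamma s}Jf\big).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:deftheta},
\[
  \theta_\ell(\xi+i\gamma)-\theta_\ell(\xi)
  =\frac i\alpha\int_\R\me{-i\xi s}\,\frac{\me{\gamma s}-1}{s}\,\cV_\ell(s)\dd s .
\]
The corresponding operator has a kernel bounded in modulus by
$\alpha^{-1}|\gamma|\me{|\gamma s|}|\cV|$, so the first claim follows from
\eqref{eq:schur} and the Schur test. The functions $\me{\mp i\theta_\ell}$ are
holomorphic and bounded on closed substrips. Hence \eqref{eq:shift} follows by
shifting the contour in the Fourier inversion formula.
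\end{proof}

It remains to study $\theta$ on the real axis. For a sequence $m=(m_\ell)$ of
numbers, let $\|m\|_{(p)}$ be the norm of $\sum_\ell m_\ell\Pi_\ell$ on
$L^p(\Sph)$. Note that $|m_\ell|\le\|m\|_{(p)}$. We use two classical theorems.

\smallskip
\noindent(M) \emph{Spherical multipliers} \cite{BC,Strichartz}. Let
$\lambda_0\ge1$, and let $|m^{(j)}(\lambda)|\le\lambda^{-j}$ for
$\lambda\ge\lambda_0$ and $0\le j\le d$. Then
$\sum_{\lambda_\ell\ge\lambda_0}m(\lambda_\ell)\Pi_\ell$ is bounded on
$L^p(\Sph)$, with a bound depending only on $d$, $p$, and $\lambda_0$.

\smallskip
\noindent(S) \emph{Imaginary powers} \cite{Stein,Cowling}. Let $Z\ge0$ be
self-adjoint and injective, and let $\me{-tZ}$ be contractive on all $L^q$,
$1\le q\le\infty$. Then $Z^{i\tau}$ is bounded on $L^p$ for every $\tau\in\R$.

\begin{lemma}\label{lem:riesz}
Let $r$ be a symbol with $\int_\R\|r(\eta)\|_{(p)}\dd\eta<\infty$. Then the
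symbols $\xi\mapsto\int_0^\xi r(\eta)\dd\eta$ and
$\int_0^{\pm\infty}r(\eta)\dd\eta$ belong to $\cM_p$.
\end{lemma}

\begin{proof}
We have
\[
  \int_0^\xi r(\eta)\dd\eta=\int_0^\infty\one_{\{\xi>\eta\}}r(\eta)\dd\eta
  -\int_{-\infty}^0\one_{\{\xi<\eta\}}r(\eta)\dd\eta .
\]
By the theorem of M.~Riesz, indicator functions of half-lines are Fourier
multipliers of $L^p(\R)$ with uniformly bounded norms. They act on the variable
$s$, while $r(\eta)$ acts on $\omega$. Minkowski's inequality gives both
claims.
\end{proof}

Let $\mu_\ell^2:=1+\ell(\ell+d-2)$ be the eigenvalues of $1-\Delta_{\Sph}$, and
put $M_\ell(\eta):=(\eta^2+\mu_\ell^2)^{-1/2}$.

\begin{lemma}\label{lem:high}
Let $1\le\alpha<2$, $a\ge a_*$, and $r:=v-bM$. Then
$\int_\R\|r(\eta)\|_{(p)}\dd\eta<\infty$.
\end{lemma}

\begin{proof}
We regard $G$ and $M$ as functions of $(\lambda,\eta)$, with
\[
  \mu^2=1+(\lambda-d/2)(\lambda+d/2-2)=\lambda^2+O(1+|\lambda|).
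\]
For $|\arg\lambda|\le\pi/8$, real $\eta$, and large $\rho=|\lambda|+|\eta|$,
they are holomorphic in $\lambda$ by \eqref{eq:stirling}. Moreover,
$G=O(\rho^{-\alpha})$ if $\alpha>1$, and $G-aM=O(\rho^{-2})$ if $\alpha=1$. In
both cases $G-bM=O(\rho^{-1-\epsilon})$ for some $\epsilon>0$. By Cauchy's
estimates there is a $\lambda_0$ such that
\[
  |\partial_\lambda^j(G-bM)|\lesssim\lambda^{-j}(1+|\eta|)^{-1-\epsilon}
  \qquad\text{for }\lambda\ge\lambda_0,\ \eta\in\R,\ 0\le j\le d .
\]
We apply (M) to the channels with $\lambda_\ell\ge\lambda_0$. For each of the
finitely many other channels, $\Pi_\ell$ is bounded on $L^p(\Sph)$ and
$G_\ell-bM_\ell\in L^1(\R)$. Therefore
\begin{equation}\label{eq:Gint}
  \int_\R\|G(\eta)-bM(\eta)\|_{(p)}\dd\eta<\infty .
\end{equation}

By Proposition \ref{prop:formula}, $r=k*(G-bM)+b(k*M-M)$. Since $k$ is a
probability density, the first term is covered by \eqref{eq:Gint}. The heat
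semigroup on the sphere is contractive, so
$\|\partial_\eta M(\eta)\|_{(p)}\le|\eta|(1+\eta^2)^{-3/2}$. Hence
\[
  \int_\R\|(k*M-M)(\eta)\|_{(p)}\dd\eta
  \le\int_\R|\eta|k(\eta)\dd\eta\int_\R\|\partial_\eta M(\eta)\|_{(p)}\dd\eta
  <\infty .\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:bounded}
Let $1\le\alpha<2$ and $a\ge a_*$. There are real numbers $c_\ell$ such that
\begin{equation}\label{eq:asymp}
  \theta_\ell(\xi)=\pm\big(b\log|\xi|+c_\ell\big)+o(1)
  \qquad\text{as }\xi\to\pm\infty,
\end{equation}
and $\|\me{\pm ic}\|_{(p)}<\infty$. The operators $U$ and $U^*$ are bounded on
$L^p_\sigma$ whenever $\delta_+<\sigma<d-\delta_+$.
\end{proposition}

\begin{proof}
Since $b=0$ unless $\alpha=1$, we have
\[
  \theta_\ell(\xi)=b\arsinh\frac{\xi}{\mu_\ell}
  +\frac1\alpha\int_0^\xi r_\ell(\eta)\dd\eta .
\]
This is an odd function, and \eqref{eq:asymp} holds with
$c_\ell=b\log(2/\mu_\ell)+\alpha^{-1}\int_0^\infty r_\ell$. The bound on
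$\me{\pm ic}$ follows from Lemma \ref{lem:high} and from (S), applied to
$Z_1:=(1-\Delta_{\Sph})^{1/2}$.

By Lemmas \ref{lem:riesz} and \ref{lem:high}, the second summand of $\theta$
lies in $\cM_p$, and hence so do its exponentials. For the first summand, let
\[
  Z_2:=(-\partial_s^2+1-\Delta_{\Sph})^{1/2}+(-\partial_s^2)^{1/2}.
\]
By subordination, its two commuting terms generate contraction semigroups on
all $L^q(\cC)$. Thus (S) applies to $Z_2$. For $\tau\in\R$, the operator with
symbol $\exp(i\tau\arsinh(\xi/\mu_\ell))$ equals
\[
  \one_{\{A>0\}}Z_2^{i\tau}Z_1^{-i\tau}+\one_{\{A<0\}}Z_2^{-i\tau}Z_1^{i\tau},
\]
so it is bounded on $L^p(\cC)$. We conclude that $\me{\pm i\theta}\in\cM_p$.

By Lemma \ref{lem:shift}, $\me{\pm i\theta(\cdot+i\gamma)}\in\cM_p$ for
$\gamma=\sigma-d/2$. The functions $f$ in \eqref{eq:shift} are dense in
$L^2\cap L^p_\sigma$, and the last claim follows.
\end{proof}

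\section{Proofs of Theorems \ref{thm:main} and \ref{thm:fail}}\label{sec:proofs}

For $a<0$, the operator $U$ is bounded in a larger range than $U^*$.

\begin{lemma}\label{lem:onesided}
Let $1\le\alpha<2$, $a\ge a_*$, and $1<p<\infty$. Then $U$ is bounded on
$L^p_\sigma$ whenever $\delta_+<\sigma<d$.
\end{lemma}

\begin{proof}
By Proposition \ref{prop:bounded} we may assume $\delta>0$. We claim that if
$\alpha<\sigma<d$ and $U$ is bounded on $L^p_{\sigma-\alpha}$, then $U$ is
bounded on $L^p_\sigma$. By interpolation with change of measure, the
admissible $\sigma$ form an interval. It contains $(\delta,d-\delta)$, and
$\delta<d-\alpha$. Finitely many applications of the claim therefore prove the
lemma.

Let $I=H_0^{-1}$ be the Riesz potential. Multiplication by $|x|^\alpha$ is an
isometry from $L^p_\sigma$ onto $L^p_{\sigma-\alpha}$. Since
$0<\sigma-\alpha<d-\alpha$, the operator $I|x|^{-\alpha}$ on
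$L^p_{\sigma-\alpha}$ corresponds to a zonal convolution on $\cC$ with an
integrable kernel. So it is bounded. It also commutes with $U$, as one sees
channel by channel. In particular, $I:L^p_\sigma\to L^p_{\sigma-\alpha}$ is
bounded.

Let $\hat f\in C_c^\infty(\R^d\setminus\{0\})$. Such $f$ are dense in
$L^2\cap L^p_\sigma$ because $0<\sigma<d$. The function $g=If$ lies in the
domain of $H_0$, and
\[
  HUg=Uf,\qquad Ug=I|x|^{-\alpha}U(|x|^\alpha f).
\]
For $\varphi\in C_c^\infty(\R^d\setminus\{0\})$ we obtain
\begin{align*}
  \langle\varphi,Uf\rangle
  &=\langle H_0\varphi,Ug\rangle+a\langle|x|^{-\alpha}\varphi,Ug\rangle\\
  &=\big\langle\varphi,\ |x|^{-\alpha}U(|x|^\alpha f)+a|x|^{-\alpha}UIf\big\rangle .
\end{align*}
Here we used $IH_0\varphi=\varphi$ and Fubini's theorem, which applies since
$|H_0\varphi|\lesssim(1+|x|)^{-d-\alpha}$. Hence
\[
  \|Uf\|_{p,\sigma}\le\|U(|x|^\alpha f)\|_{p,\sigma-\alpha}
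  +|a|\,\|UIf\|_{p,\sigma-\alpha}\lesssim\|f\|_{p,\sigma}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Existence.} Let $A_t:=\me{itH_0}(A/t)\,\me{-itH_0}$. By homogeneity,
\[
  \me{isA_t}=\exp\big(it(1-\me{-\alpha s/t})H_0\big)\,\me{isA/t}
  \longrightarrow\me{i\alpha sH_0}\qquad\text{strongly as }|t|\to\infty .
\]
Thus $A_t\to\alpha H_0$ in the strong resolvent sense. Fix a channel and put
$g_t(x)=\me{i\theta_\ell(tx)}|t|^{\mp ib}$, the sign being chosen so that
$\pm t>0$. By Proposition \ref{prop:gauge}, on this channel
\[
  \me{itH}\me{-itH_0}|t|^{\mp ib}=U\,g_t(A_t).
\]
We have $|g_t|=1$. By \eqref{eq:asymp}, $g_t(x)\to\me{\pm ic_\ell}x^{\pm ib}$
locally uniformly on $(0,\infty)$ as $t\to\pm\infty$. The spectral measure of
$H_0$ is carried by $(0,\infty)$. Inserting a cutoff in $C_c(0,\infty)$, we
conclude that $g_t(A_t)\to\me{\pm ic_\ell}(\alpha H_0)^{\pm ib}$ strongly.
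Since $\alpha^{ib}=1$, the limits \eqref{eq:wave} exist and
\begin{equation}\label{eq:WU}
  W_\pm=U\sum_\ell\me{\pm ic_\ell}\,\Pi_\ell .
\end{equation}
They are unitary and satisfy $H=W_\pm H_0W_\pm^*$.

\emph{Sufficiency.} The sum in \eqref{eq:WU} is bounded on $L^p(\R^d)$ by
Proposition \ref{prop:bounded}. If $1<p<d/\delta_+$, then so is $U$, by
Lemma \ref{lem:onesided} with $\sigma=d/p$.

\emph{Necessity.} Let $a<0$ and $p\ge d/\delta$, so that $p>2$. By \cite{BGJP},
$\me{-H}(x,y)\gtrsim|x|^{-\delta}$ for $|x|\le1\le|y|\le2$. Hence, as observed
in \cite[Section 3]{Merz},
\begin{equation}\label{eq:notLp}
  \me{-H}\varphi\notin L^p\qquad\text{for some }\varphi\in C_c^\infty(\R^d).
\end{equation}
We already know that $W_\pm$ is bounded on $L^{p'}$, so $W_\pm^*$ is bounded on
$L^p$. If $W_\pm$ were bounded on $L^p$, then so would be
$\me{-H}=W_\pm\me{-H_0}W_\pm^*$. This contradicts \eqref{eq:notLp}.
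\end{proof}

For $\alpha>1$, \eqref{eq:WU} and Proposition \ref{prop:formula} give the
closed formula
\[
  W_\pm=\sum_\ell\exp\bigg(\pm\frac i\alpha\int_\R
  \frac{\log(1+aT_\ell(\eta))}{1+\me{\pm2\pi(A-\eta)/\alpha}}\dd\eta\bigg)\Pi_\ell .
\]
In particular, the scattering operator $W_+^*W_-$ acts on the $\ell$-th channel
as multiplication by $\exp(-\frac i\alpha\int_\R G_\ell)$.

\begin{proof}[Proof of Corollary \ref{cor}]
Part (1) follows from $F(H)=W_+F(H_0)W_+^*$.

For $a=0$, the inequalities in (2) and (3) are classical. By stationary phase,
the $L^1\to L^\infty$ norm of $\me{-itH_0}$, localized to frequencies of size
$N$, is at most a constant times $N^d(N^\alpha|t|)^{-n/2}$. One combines this
with interpolation, the theorem of Keel and Tao \cite{KT}, and the
Littlewood--Paley and Sobolev inequalities. For general $a$ and $q<d/\delta_+$,
we write $\me{-itH}=W_+\me{-itH_0}W_+^*$. We then use that $W_+$ is bounded on
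$L^q$, that $W_+^*$ is bounded on $L^{q'}$ and $L^2$, and that $W_+^*$
intertwines the powers of $H$ and $H_0$.

For the necessity in (3), let $P(t)=(2\pi)^{-1}(t^2+\frac14)^{-1}$. Then
\[
  \me{-H}\varphi=\int_\R P(t)\,\me{-itH}\me{-H/2}\varphi\dd t .
\]
Since $P\in L^{r'}(\R)$ and $\beta\ge0$, the inequality in (3) implies
$\me{-H}\varphi\in L^q$ for all $\varphi\in L^2$. By \eqref{eq:notLp}, this
forces $q<d/\delta_+$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fail}]
The operator $U$ of Proposition \ref{prop:gauge} has the required properties.
Let $W$ be any such operator. On radial functions, $U^*W$ commutes with
dilations, so it is a function of $A$. It also commutes with $H_0^{i\tau}$, so
this function is constant by \eqref{eq:weyl}. Thus $W$ is a unimodular multiple
of $U$ on radial functions.

Suppose that $W$ is bounded on $L^p$ for some $p\ne2$. By interpolation we may
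assume that $\gamma=d/p-d/2$ satisfies $|\gamma|<d/2-\delta_+$. By
Lemma \ref{lem:shift}, $\me{-i\theta_0(\cdot+i\gamma)}$ is a Fourier multiplier
of $L^p(\R)$, and hence so is $\me{-i\theta_0}$.

By \eqref{eq:stirling} and Cauchy's estimates,
$G_0'(\eta)=-\alpha a\,\eta^{-\alpha-1}(1+o(1))$ as $\eta\to+\infty$. Since $k$
and $k'$ decay exponentially, Proposition \ref{prop:formula} gives
\[
  \theta_0''(\xi)=\alpha^{-1}(k*G_0)'(\xi)=-a\,\xi^{-\alpha-1}(1+o(1))
  \qquad\text{as }\xi\to+\infty .
\]
Let $h_N=N^{(1+\alpha)/2}$. Because $\alpha<1$, we have $h_N=o(N)$ as
$N\to\infty$, and therefore
\[
  \theta_0(N+h_N\xi)-\theta_0(N)-h_N\theta_0'(N)\,\xi\longrightarrow-a\xi^2/2
  \qquad\text{for every }\xi\in\R .
\]
The multiplier norm is invariant under affine changes of variable and under
modulation. It is also lower semicontinuous under bounded pointwise limits. So
$\me{ia\xi^2/2}$ is a multiplier of $L^p(\R)$. This is false for $a\ne0$ and
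$p\ne2$ \cite[Lemma 1.4]{Hormander}.
\end{proof}

\section{Operators of higher order}\label{sec:higher}

For $\alpha>2$ the heat kernels change sign and Lemma \ref{lem:K} is not
available. One can, however, take the formula of
Proposition \ref{prop:formula} as a definition.

Let $2\le\alpha<d$ and $a>a_*$. The functions $1+aT_\ell$ are holomorphic for
$|\Im\zeta|<(d-\alpha)/2$ and positive on $\R$. By \eqref{eq:stirling}, they
have only finitely many zeros altogether in each closed substrip. Hence there
is a largest $\kappa\in(0,(d-\alpha)/2]$ such that none of them vanishes for
$|\Im\zeta|<\kappa$.

\begin{theorem}\label{thm:higher}
Let $2\le\alpha<d$ and $a>a_*$. The limits \eqref{eq:wave} with $b=0$ exist,
are unitary, and satisfy $H=W_\pm H_0W_\pm^*$. For $1<p<\infty$, the operators
$W_\pm$ and $W_\pm^*$ are both bounded on $L^p(\R^d)$ if and only if
\[
  d\,\Big|\frac1p-\frac12\Big|<\kappa+\frac\alpha2 .
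\]
\end{theorem}

The case $\alpha=2$ recovers $L^p$ bounds of \cite{MSZ}. For $\alpha=4$ one has
$T_\ell(\zeta)^{-1}=(\zeta^2+\lambda_\ell^2)(\zeta^2+(\lambda_\ell-2)^2)$. Both
factors have positive real part when $|\Im\zeta|<(d-4)/2$, so their product is
never negative there. Thus the wave operators of $\Delta^2+a|x|^{-4}$ with
$a>0$ and $d\ge5$ are bounded on $L^p$ for all $1<p<\infty$.

\begin{proof}
Each $G_\ell$ extends holomorphically to $|\Im\zeta|<\kappa$. For large
$\ell+|\zeta|$, it is the principal branch of $\log(1+aT_\ell)$. The proof of
\eqref{eq:Gint} gives $\int\|G(\eta+i\gamma')\|_{(p)}\dd\eta<\infty$ for
$|\gamma'|<\kappa$. Define
\[
  v_\ell(\zeta):=\int_\R k(\zeta-\eta-i\gamma')\,G_\ell(\eta+i\gamma')\dd\eta
  \qquad\text{for }|\Im\zeta-\gamma'|<\alpha/2 .
\]
By Cauchy's theorem this does not depend on $\gamma'$. So $v_\ell$ is
holomorphic for $|\Im\zeta|<\kappa+\alpha/2$. On closed substrips it is
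bounded, uniformly in $\ell$, and tends to zero at infinity. Moreover,
\begin{equation}\label{eq:vint}
  \int_\R\|v(\eta+i\gamma)\|_{(p)}\dd\eta<\infty
  \qquad\text{for }|\gamma|<\kappa+\alpha/2 .
\end{equation}
Define $\theta$ by \eqref{eq:deftheta}, and put $U=\me{-i\theta(A)}$ and
$\tilde H=UH_0U^*$. Taking Fourier transforms shows that \eqref{eq:difference}
holds, and \eqref{eq:weyl} shows that \eqref{eq:cocycle} holds with $\tilde H$
in place of $H$.

We continue \eqref{eq:cocycle} and its inverse to $\tau=-i/2$, as in the proof
of Proposition \ref{prop:formula}. This shows that $\tilde H^{1/2}H_0^{-1/2}$
and $H_0^{1/2}\tilde H^{-1/2}$ extend to the bounded operators $Q(A)$ and
$Q(A)^{-1}$, where $|Q_\ell|^2=1+aT_\ell$. Hence $\tilde H$ has the same form
domain as $H_0$, and by \eqref{eq:mellin} its form is that of $H$. Thus
$\tilde H=H$.

The existence proof in Theorem \ref{thm:main} now applies verbatim. It shows
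that $W_\pm$ has the symbol
$\exp(\frac i\alpha\int_\xi^{\pm\infty}v(\eta)\dd\eta)$. On the line
$\Im\zeta=\gamma$, this symbol equals
$\exp(\frac i\alpha\int_\xi^{\pm\infty}v(\eta+i\gamma)\dd\eta)$. By
\eqref{eq:vint} and Lemma \ref{lem:riesz}, the latter and its reciprocal belong
to $\cM_p$. Taking $\gamma=d/p-d/2$ and shifting the contour as in
\eqref{eq:shift} proves the sufficiency.

For the necessity we may assume $\kappa<(d-\alpha)/2$, since otherwise the
condition holds for every $p$. Then $1+aT_\ell(\zeta_0)=0$ for some $\ell$ and
some $\zeta_0$ with $\Im\zeta_0=\kappa$. By \eqref{eq:difference},
\[
  \me{-i\theta_\ell(\zeta+i\alpha/2)}
  =(1+aT_\ell(\zeta))\,\me{-i\theta_\ell(\zeta-i\alpha/2)}\longrightarrow0
  \qquad\text{as }\zeta\to\zeta_0,\ \Im\zeta<\kappa .
\]
So $\me{i\theta_\ell}$ is unbounded in the strip
$0\le\Im\zeta<\kappa+\alpha/2$.

Suppose that $W_\pm$ and $W_\pm^*$ are bounded on $L^p$, where
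$d|1/p-1/2|\ge\kappa+\alpha/2$. By duality and interpolation, $W_\pm^*$ is then
uniformly bounded on the spaces $L^q$ with $d/q=d/2+\gamma$ and
$0\le\gamma<\kappa+\alpha/2$. The supremum of a Fourier multiplier does not
exceed its multiplier norm. Hence \eqref{eq:shift} shows that
$\me{i\theta_\ell}$ is bounded in that strip, which is a contradiction.
\end{proof}

\end{document}
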